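\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Quantum smooth uncertainty principles by expanding a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the quantum smooth uncertainty principles of Huang, Liu and Wu. The $L^2$ smooth support principle and the Hirschman-Beckner principle both follow from one inequality, obtained by expanding a square. The proof needs no conditional expectation, interpolation or finite-dimensionality, and it improves the support bound. We also revisit their answer to a conjecture of A. Wigderson and Y. Wigderson.
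\end{abstract}

\maketitle

\section{Introduction}

An uncertainty principle limits how far a function and its Fourier transform can both be concentrated. Concentration was measured by entropy in \cite{Hir,Bec,BM,MU} and by approximate support in \cite{DS}. Uncertainty principles were later found for subfactors \cite{JLW}, fusion bialgebras \cite{LPW} and $k$-Hadamard matrices \cite{WW}.

In 2021, Huang, Liu and Wu \cite{HLW} brought these settings together under the name of von Neumann $k$-bi-algebras. Their main result is a family of smooth support and entropy inequalities, Theorems 3.9, 3.13, 3.22 and 3.28 in \cite{HLW}. The work lies mostly in two of them, which have unrelated proofs. For the $L^2$ smooth support, they pass to abelian subalgebras by conditional expectations and polar decompositions, write the compressed transform as a matrix, and run the Hilbert-Schmidt estimate of \cite{DS}. For the entropy, they prove a noncommutative Hausdorff-Young inequality by Riesz-Thorin interpolation and differentiate it in the exponent.

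In this paper, both arguments are replaced by the remark that $\|y-u-v\|_2^2\geq0$. It gives Lemma \ref{lem:square}, an inequality with two free multipliers. Rescaled cut-offs turn this inequality into the $L^2$ smooth support principle, and resolvents turn it into the entropic one. See Theorems \ref{thm:L2} and \ref{thm:HB}. Only H\"older's inequality and the spectral theorem are used. As a by-product, the algebras may be infinite-dimensional, and the factor $(1-\epsilon-\eta)^2$ improves to $(1-\epsilon)^2(1-\eta)^2$. The other two inequalities, Theorems \ref{thm:L1} and \ref{thm:smooth}, take a few lines each, and there we only condense the arguments of \cite{HLW}. A constant in the last one has to be corrected when some projection has trace less than $1$, see Example \ref{ex:constant}.

The paper \cite{HLW} also settles a conjecture from \cite{WW} about the real line, as did Tang \cite{Tang} independently. We prove that result too, with a better lower bound, in Theorem \ref{thm:conj}.

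Section \ref{sec:bi} contains the definitions and the basic lemma. Section \ref{sec:smooth} deduces the smooth uncertainty principles. Section \ref{sec:conj} and the appendix concern the conjecture and are independent of the rest.

\section{von Neumann bi-algebras and a quadratic inequality}\label{sec:bi}

In this section, we fix the setting and prove the inequality on which the paper rests.

Let $\cA$ and $\cB$ be von Neumann algebras with faithful normal finite traces $d$ and $\tau$. For $x,z\in\cA$, write $\langle x,z\rangle=d(z^*x)$ and $\|x\|_p=d(|x|^p)^{1/p}$. The operator norm is $\|x\|_\infty$, and $\cR(x)$ is the range projection. The same notation is used in $\cB$. We need H\"older's inequality in the forms
\[
|\langle x,z\rangle|\leq\|x\|_\infty\|z\|_1,\qquad \|xz\|_1\leq\|x\|_2\|z\|_2 .
\]
Logarithms are natural, and $0\log0=0$.

\begin{definition}[\cite{HLW}]
Let $k>0$. The quintuple $(\cA,\cB,d,\tau,\cF)$ is a \textbf{von Neumann $k$-bi-algebra} if the linear map $\cF:\cA\to\cB$ and its adjoint satisfy
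\[
\|\cF(x)\|_\infty\leq\|x\|_1,\qquad \|\cF^*\cF(x)\|_\infty\geq k\|x\|_\infty,\qquad x\in\cA .
\]
\end{definition}

Such a quintuple is fixed until the end of Section \ref{sec:smooth}. When $\cF^*\cF=kI$, the map $\cF/\sqrt k$ preserves $2$-norms.

\begin{lemma}\label{lem:square}
Suppose $\cF^*\cF=kI$. Let $x\in\cA$ with $\|x\|_2=1$, and let $y=\cF(x)/\sqrt k$. For all $a\in\cA$ and $b\in\cB$, we have
\[
\|x-ax\|_2^2+\|y-by\|_2^2+\frac{2}{\sqrt k}\|a\|_2\|b\|_2\geq1 .
\]
\end{lemma}

\begin{proof}
Put $u=\cF(ax)/\sqrt k$ and $v=by$. Since $\|y\|_2=1$,
\[
0\leq\|y-u-v\|_2^2=\|y-u\|_2^2+\|y-v\|_2^2+2\re\langle u,v\rangle-1 .
\]
Here $\|y-u\|_2=\|x-ax\|_2$, and $\sqrt k\,|\langle u,v\rangle|\leq\|ax\|_1\|by\|_1\leq\|a\|_2\|b\|_2$.
\end{proof}

\section{Smooth uncertainty principles}\label{sec:smooth}

We treat supports in \S\ref{sub:support} and entropies in \S\ref{sub:entropy}.

\subsection{Smooth support uncertainty principles}\label{sub:support}

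\begin{definition}[\cite{HLW}]
Let $p\in[1,\infty]$ and $\epsilon\in[0,1]$. Call $K\in\cA$ a $(p,\epsilon)$ cut-off for $x\in\cA$ if $0\leq K\leq I$ and $\|x-Kx\|_p\leq\epsilon\|x\|_p$. The \textbf{smooth support} $\cS^p_\epsilon(x)$ is the infimum of $d(K\cR(x))$ over these $K$. It is defined likewise in $\cB$.
\end{definition}

Multiplying $x$ by a non-zero scalar does not change $\cS^p_\epsilon(x)$. The next theorem contains Theorem 3.13 in \cite{HLW}.

\begin{theorem}[The $L^2$ smooth support principle]\label{thm:L2}
Suppose $\cF^*\cF=kI$. For non-zero $x\in\cA$ and $\epsilon,\eta\geq0$ with $\epsilon+\eta\leq1$, we have
\[
\cS^2_\epsilon(x)\,\cS^2_\eta(\cF(x))\geq k(1-\epsilon)^2(1-\eta)^2\geq k(1-\epsilon-\eta)^2 .
\]
\end{theorem}

\begin{proof}
We may assume $\|x\|_2=1$ and $\epsilon,\eta<1$. Let $K$ be a $(2,\epsilon)$ cut-off for $x$, and let $L$ be a $(2,\eta)$ cut-off for $y=\cF(x)/\sqrt k$. Choose $\lambda\in(0,1)$ with $\epsilon\leq\lambda\leq1-\eta$, and put
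\[
\alpha=\frac{1-\lambda}{1-\epsilon},\qquad \beta=\frac{\lambda}{1-\eta},\qquad
a=\alpha K\cR(x),\qquad b=\beta L\cR(y).
\]
As $\alpha,\beta\leq1$, we have $\|x-ax\|_2\leq1-\alpha+\alpha\epsilon=\lambda$, and similarly $\|y-by\|_2\leq1-\lambda$. So Lemma \ref{lem:square} gives $\|a\|_2\|b\|_2\geq\sqrt k\,\lambda(1-\lambda)$, that is,
\[
\|K\cR(x)\|_2\,\|L\cR(y)\|_2\geq\sqrt k\,(1-\epsilon)(1-\eta).
\]
Since $K^2\leq K$, we have $\|K\cR(x)\|_2^2\leq d(K\cR(x))$, and likewise for $L$. Square and take the infimum over $K$ and $L$.
\end{proof}

The $L^1$ principle, Theorem 3.9 in \cite{HLW}, comes straight from the definitions. We follow \cite{WW,HLW}.

\begin{theorem}[The $L^1$ smooth support principle]\label{thm:L1}
For non-zero $x\in\cA$ and $\epsilon,\eta\in[0,1]$, we have
\[
\cS^1_\epsilon(x)\,\cS^1_\eta(\cF(x))\geq k(1-\epsilon)(1-\eta).
\]
\end{theorem}

\begin{proof}
Let $K$ be a $(1,\epsilon)$ cut-off for $x$. As $|x^*|=xU^*$ for a partial isometry $U$, we have $d((I-K)|x^*|)\leq\epsilon\|x\|_1$. Hence
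\[
(1-\epsilon)\|x\|_1\leq d(K|x^*|)\leq\|x\|_\infty\, d(K\cR(x)).
\]
Thus $\cS^1_\epsilon(x)\geq(1-\epsilon)\|x\|_1/\|x\|_\infty$, and likewise for $y=\cF(x)\neq0$. Multiply the two bounds, and use $\|y\|_\infty\leq\|x\|_1$ and $k\|x\|_\infty\leq\|\cF^*(y)\|_\infty\leq\|y\|_1$. The last inequality holds by duality, since $|\langle z,\cF^*(y)\rangle|=|\langle\cF(z),y\rangle|\leq\|z\|_1\|y\|_1$ for $z\in\cA$.
\end{proof}

\subsection{Hirschman-Beckner uncertainty principles}\label{sub:entropy}

\begin{definition}[\cite{HLW}]
For $x\in\cA$, the \textbf{entropy} and the \textbf{smooth entropy} are
\begin{align*}
H(|x|^2)&=-d(x^*x\log x^*x)=-d(xx^*\log xx^*),\\
H^p_\epsilon(|x|^2)&=\inf\{H(|z|^2):z\in\cA,\ \|x-z\|_p\leq\epsilon\}.
\end{align*}
They are defined likewise in $\cB$.
\end{definition}

In finite dimensions, the following is Theorem 3.22 in \cite{HLW}.

\begin{theorem}[The Hirschman-Beckner principle]\label{thm:HB}
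Suppose $\cF^*\cF=kI$. For non-zero $x\in\cA$, we have
\[
\frac{H(|x|^2)}{\|x\|_2^2}+\frac{H(|\cF(x)|^2)}{\|\cF(x)\|_2^2}
\geq\log k-\log\|x\|_2^2-\log\|\cF(x)\|_2^2=-4\log\|x\|_2 .
\]
\end{theorem}

\begin{proof}
The entropy associated with $z/\|z\|_2$ is $H(|z|^2)/\|z\|_2^2+\log\|z\|_2^2$. So it suffices to prove $H(|x|^2)+H(|y|^2)\geq\log k$ for $x,y$ as in Lemma \ref{lem:square}.

Put $\rho=xx^*$ and $\sigma=yy^*$, so that $d(\rho)=\tau(\sigma)=1$. For $t>0$ and $s=1/(kt)$, take $a=\rho(\rho+t)^{-1}$ and $b=\sigma(\sigma+s)^{-1}$. Then
\[
\|x-ax\|_2^2+t\|a\|_2^2=d\Big(\frac{t^2\rho+t\rho^2}{(\rho+t)^2}\Big)=d\Big(\frac{t\rho}{\rho+t}\Big),
\]
and in the same way
\[
\|y-by\|_2^2+s\|b\|_2^2=\tau\Big(\frac{s\sigma}{\sigma+s}\Big)=1-\tau\Big(\frac{kt\sigma^2}{1+kt\sigma}\Big).
\]
Since $2\|a\|_2\|b\|_2/\sqrt k\leq t\|a\|_2^2+s\|b\|_2^2$, Lemma \ref{lem:square} shows that these two quantities have sum at least $1$. Thus
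\[
d\Big(\frac{\rho}{\rho+t}\Big)\geq\tau\Big(\frac{k\sigma^2}{1+kt\sigma}\Big).
\]
Integrate over $0<t<T$, using the spectral theorem and Tonelli's theorem:
\[
d(\rho\log(\rho+T))+H(|x|^2)\geq\tau(\sigma\log(1+kT\sigma))\geq\log(kT)-H(|y|^2).
\]
The first term is at most $\log(\|\rho\|_\infty+T)$. Subtract $\log T$ and let $T\to\infty$.
\end{proof}

\begin{remark}
Writing an entropy as an integral of quadratic minima is a known device; compare Kosaki's formula for relative entropy \cite{Kos}. For a unitary matrix, Theorem \ref{thm:HB} is the Maassen-Uffink inequality \cite{MU}. Earlier proofs of that case avoid interpolation by using the Golden-Thompson inequality \cite{FL} or the monotonicity of relative entropy \cite{CCYZ}. Neither is needed above.
\end{remark}

Now let $\cA$ and $\cB$ be finite-dimensional. Denote by $d_1$ and $\tau_1$ the least traces of their non-zero projections, and put $c(t)=4t\log t+2t$.

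\begin{theorem}[The smooth Hirschman-Beckner principle]\label{thm:smooth}
Suppose $\cF^*\cF=kI$. Let $x\in\cA$ be non-zero, $\epsilon,\eta\in[0,1]$ and $p,q\in[1,\infty]$. Put
\begin{align*}
r_1&=d_1^{-1/p}\epsilon, & C_1&=c(\|x\|_\infty+\max\{1,r_1\}),\\
r_2&=\tau_1^{-1/q}\eta, & C_2&=c(\|\cF(x)\|_\infty+\max\{1,r_2\}).
\end{align*}
Then
\[
\frac{H^p_\epsilon(|x|^2)}{\|x\|_2^2}+\frac{H^q_\eta(|\cF(x)|^2)}{\|\cF(x)\|_2^2}
\geq-4\log\|x\|_2-\frac{C_1d(I)r_1}{\|x\|_2^2}-\frac{C_2\tau(I)r_2}{\|\cF(x)\|_2^2}.
\]
\end{theorem}

\begin{proof}
Let $\|x-z\|_p\leq\epsilon$. The top spectral projection of $|x-z|$ has trace at least $d_1$, so $\|x-z\|_\infty\leq r_1$. In each matrix summand of $\cA$, the $j$-th singular value is the operator-norm distance to the matrices of rank less than $j$. Hence corresponding singular values of $x$ and $z$ differ by at most $r_1$.

The entropy is a weighted sum of $-s^2\log s^2$ over the singular values $s$, with total weight $d(I)$. For $t\geq1$, the derivative $-4s\log s-2s$ has modulus at most $c(t)$ on $[0,t]$. Therefore $H(|z|^2)\geq H(|x|^2)-C_1d(I)r_1$. Argue in the same way in $\cB$ and apply Theorem \ref{thm:HB}.
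\end{proof}

When $r_1,r_2\leq1$, and in particular whenever $d_1,\tau_1\geq1$, this is exactly Theorem 3.28 in \cite{HLW}. That theorem is stated with $1$ in place of $\max\{1,r_i\}$ in all cases, and in this generality it fails.

\begin{example}\label{ex:constant}
Let $\cA=\cB=\mathbb{C}$, $d(1)=1/2$, $\tau(1)=2$ and $\cF(z)=z/2$, so that $k=1$. Take $x=1$, $p=1$, $\epsilon=1$ and $\eta=0$. Equality holds in Theorem \ref{thm:HB}, so the uncorrected statement says $H^1_1(|x|^2)\geq-c(2)>-9.6$. But $z=3$ has $\|x-z\|_1=1$ and $H(|z|^2)=-9\log3<-9.8$.
\end{example}

\section{The conjecture of Wigderson and Wigderson}\label{sec:conj}

For a non-zero Schwartz function $f$ on $\R$, put
\[
\hat f(\xi)=\int_\R f(x)e^{-2\pi ix\xi}\,dx,\qquad
F_q(f)=\frac{\|f\|_q\|\hat f\|_q}{\|f\|_2^2}.
\]
Conjecture 4.13 in \cite{WW} predicts that $F_q$ takes every positive value when $1<q\leq\infty$ and $q\neq2$. The following theorem contains the answer given in Theorem 4.3 in \cite{HLW}.

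\begin{theorem}\label{thm:conj}
\begin{enumerate}
\item If $1<q<2$ and $1/p+1/q=1$, then
\[
F_q(f)\geq(e/2)^{1/q-1/2}\geq[p^{1/p}/q^{1/q}]^{1/2}
\]
for every non-zero Schwartz function $f$.
\item If $2<q\leq\infty$, then $F_q$ takes every positive value.
\end{enumerate}
\end{theorem}

For a probability density $r$, write $h(r)=-\int r\log r$. In place of the sharp Hausdorff-Young inequality used in \cite{HLW}, part (1) needs only its limiting case \cite{Bec,BM}: for Schwartz functions with $\|f\|_2=1$,
\begin{equation}\label{eq:Bec}
h(|f|^2)+h(|\hat f|^2)\geq\log(e/2).
\end{equation}
Appendix \ref{app} gives a direct proof of \eqref{eq:Bec}.

\begin{proof}[Proof of Theorem \ref{thm:conj}]
(1) Let $\|f\|_2=1$ and $\theta=1/q-1/2$. Jensen's inequality for the measure $|f|^2dx$ gives $\log\|f\|_q\geq\theta h(|f|^2)$, and likewise for $\hat f$. So $\log F_q(f)\geq\theta\log(e/2)$ by \eqref{eq:Bec}. The interval $[1/p,1/q]$ has midpoint $1/2$ and length $2\theta$, so by concavity
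\[
\frac12\log\frac{p^{1/p}}{q^{1/q}}=\frac12\int_{1/p}^{1/q}(1+\log s)\,ds\leq\theta\log(e/2).
\]

(2) The non-zero elements of a finite-dimensional complex space of Schwartz functions form a connected set, on which $F_q$ is continuous. Hence the image of $F_q$ is an interval.

For $f_t(x)=e^{-\pi(1+it)x^2}$, the modulus $|f_t|$ does not depend on $t$, while $\|\hat f_t\|_\infty=(1+t^2)^{-1/4}$. Since $\|\hat f_t\|_q\leq\|f_t\|_2^{2/q}\|\hat f_t\|_\infty^{1-2/q}$, we get $F_q(f_t)\to0$ as $t\to\infty$.

Next take any $g\in L^2\setminus L^q$. Choose Schwartz functions $g_n$ such that $g_n\to g$ and $\hat g_n\to\hat g$ in $L^2$ and almost everywhere. By Fatou's lemma (directly, if $q=\infty$), $\|g_n\|_q\to\infty$ and $\liminf\|\hat g_n\|_q\geq\|\hat g\|_q>0$. Thus $F_q(g_n)\to\infty$.
\end{proof}

\begin{remark}
In (2), connectedness and complex Gaussians are used as in \cite{WW,HLW,Tang}. Fatou's lemma replaces their self-dual family of test functions and its norm estimates. The Jensen step in (1) is the usual monotonicity of R\'enyi entropies; compare \cite{ZPV}. One cannot bypass \eqref{eq:Bec}, because even the weaker bound in (1) implies it: take logarithms, divide by $\theta$ and let $q\to2$.
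\end{remark}

\appendix
\section{The entropy inequality on the real line}\label{app}

We prove \eqref{eq:Bec} so that Section \ref{sec:conj} does not rest on Beckner's theorem. We do not claim the method as new. Qiu and Xiong \cite{QX} obtain the sharp Hausdorff-Young inequality from a monotone mixed norm of the Gabor transform, and $\Phi$ below is, up to constants, its logarithmic derivative at the exponent $2$. In this limit, the monotonicity reduces to Cauchy-Schwarz and \eqref{eq:Fisher}, which is one half of an identity of Carlen \cite{Car}.

For $t>0$, let $\gamma_t(u)=(2t)^{1/4}e^{-\pi tu^2}$ and
\[
V_j(x,\xi)=\int(u-x)^jf(u)\gamma_t(u-x)e^{-2\pi iu\xi}\,du .
\]
These are Schwartz functions, locally uniformly in $t$. Put $\rho=|V_0|^2$ and $m=\int\rho\,d\xi$. By Plancherel's theorem, $\iint\rho=1$ and $\iint|V_1|^2=1/(4\pi t)$. We show that
\[
\Phi(t)=2h(m)-h(\rho)+\tfrac12\log t
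\]
is non-decreasing. From
\begin{gather*}
\partial_xV_0=2\pi tV_1,\qquad \partial_xV_1=2\pi tV_2-V_0,\\
\partial_\xi V_j=-2\pi i(V_{j+1}+xV_j),\qquad \partial_tV_0=V_0/(4t)-\pi V_2,
\end{gather*}
we obtain
\begin{align*}
\partial_x\rho&=4\pi t\re(\overline{V_0}V_1), &
\partial_x^2\rho&=8\pi^2t^2\big(|V_1|^2+\re(\overline{V_0}V_2)\big)-4\pi t\rho,\\
\partial_\xi\rho&=4\pi\im(\overline{V_0}V_1), &
\partial_\xi^2\rho&=8\pi^2\big(|V_1|^2-\re(\overline{V_0}V_2)\big),
\end{align*}
and hence
\begin{equation}\label{eq:heat}
8\pi\,\partial_t\rho=\partial_\xi^2\rho-t^{-2}\partial_x^2\rho,\qquad
8\pi\,\partial_tm=-t^{-2}\partial_x^2m .
\end{equation}
Let $J_x$, $J_\xi$ and $J_m$ be the integrals of $(\partial_x\rho)^2/\rho$, $(\partial_\xi\rho)^2/\rho$ and $(\partial_xm)^2/m$ over the sets where the denominators are positive. Cauchy-Schwarz in $\xi$ gives $J_m\leq J_x$, and the first derivatives above give
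\begin{equation}\label{eq:Fisher}
t^{-2}J_x+J_\xi\leq16\pi^2\iint|V_1|^2=4\pi/t .
\end{equation}

The entropies may be differentiated under the integral sign, because $|\partial_t\rho|\leq2\sqrt\rho\,|\partial_tV_0|$, $|\partial_tm|\leq2\sqrt m\,\|\partial_tV_0(x,\cdot)\|_2$, and $\sqrt s\log s$ is bounded on bounded subsets of $(0,\infty)$. Insert \eqref{eq:heat} and integrate by parts, first with $\log(\,\cdot+\delta)$ in place of $\log$ and then letting $\delta\downarrow0$. With \eqref{eq:Fisher}, this yields
\[
8\pi\Phi'(t)=-2t^{-2}J_m-J_\xi+t^{-2}J_x+4\pi/t\geq2t^{-2}(J_x-J_m)\geq0 .
\]

It remains to find the limits of $\Phi$. By scaling, $\Phi(t)=2h(\int r\,d\xi)-h(r)$ for each of the densities
\[
r=t^{-1/2}\rho(t^{-1/2}x,\xi)\qquad\text{and}\qquad r=t^{1/2}\rho(x,t^{1/2}\xi).
\]
They are the squared moduli of the Fourier transforms in $u$ of $f(u)\gamma_1(\sqrt t\,u-x)$ and $f(x+u/\sqrt t)\gamma_1(u)$. In the Schwartz space of $\R^2$, the first function tends to $f(u)\gamma_1(x)$ as $t\to0$, and the second tends to $f(x)\gamma_1(u)$ as $t\to\infty$. Since $\hat\gamma_1=\gamma_1$, dominated convergence gives
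\[
h(\gamma_1^2)-h(|\hat f|^2)=\Phi(0+)\leq\Phi(\infty)=h(|f|^2)-h(\gamma_1^2).
\]
As $2h(\gamma_1^2)=\log(e/2)$, this is \eqref{eq:Bec}.

\end{document}
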